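\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathfrak{rr}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\Sym}{\operatorname{Sym}(\omega)}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}

\title{A Direct Computation of the Rearrangement Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

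\begin{abstract}
The rearrangement number $\rr$ counts the permutations of $\omega$ needed
to disrupt all conditionally convergent real series. Answering a question
of Blass, Brendle, Brian, Hamkins, Hardy, and Larson, Rodrigues showed that
$\rr=\nonM$, by a reduction to Bartoszy\'nski's characterization of $\nonM$
in terms of slaloms. We give a shorter, self-contained proof, in which a
nonmeager set is built directly from a rearranging family.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By a theorem of Riemann \cite{Riemann}, the sum of a conditionally
convergent series can be changed or destroyed by permuting its terms. Hardy
\cite{HardyMO} asked how large a set of permutations must be in order to do
this to all such series. The least possible size is the
\emph{rearrangement number} $\rr$ of Blass, Brendle, Brian, Hamkins, Hardy,
and Larson, who established the bounds
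\[
 \max\{\covN,\bb\}\leq\rr\leq\nonM
\]
and asked whether the last one is an equality \cite[Question~46]{BBBHHL}.
Brech, Brendle, and Telles \cite{BBT} obtained equality for a variant of
$\rr$ that admits series with infinite sums. The question itself was settled
by Rodrigues \cite{Rodrigues}.

\begin{theorem}[Main Theorem; Rodrigues]\label{thm:main}
ZFC proves that $\rr=\nonM$.
\end{theorem}

The proof in \cite{Rodrigues}, the only earlier one we know, uses a
fourth-moment estimate to attach a slalom to each pair formed by a function
in $\omega^\omega$ and a permutation. This gives a Galois--Tukey morphism
from a sequential composition of two relations. The passage from slaloms to
Baire category is then supplied by the hard direction of a theorem of
Bartoszy\'nski \cite{Bartoszynski}, \cite[Lemma~2.4.8]{BJ}.

Here we go from permutations to Baire category directly. Each pair of
permutations determines a point of $2^\omega$: the first permutation cuts
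$\omega$ into intervals, and the second decides what is written on each
interval. The points obtained from a rearranging family, with the identity
added, form a nonmeager set.

We keep the central analytic idea of \cite{Rodrigues}, which is to assemble
a series from blocks of Rademacher vectors and control them by Bessel's
inequality. There are two simplifications. First, Bartoszy\'nski's theorem
and the morphism leading to it are replaced by one greedy choice of disjoint
intervals (Lemma~\ref{lem:greedy}). Second, the fourth-moment estimate is
avoided by testing only a few equally spaced partial sums
(Lemma~\ref{lem:count}). The three standard facts that we need are proved in
Section~\ref{sec:preliminaries}.

\section{Notation and previous results}\label{sec:preliminaries}

A series is an element $a$ of $\mathbb R^\omega$, and $\CC$ is the set of
series that converge but do not converge absolutely. For a permutation
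$\pi\in\Sym$ and $j<\omega$, put $\pi[j]=\{\pi(i):i<j\}$ and
\[
 S_j^\pi(a)=\sum_{x\in\pi[j]}a(x),\qquad
 M_\pi(a)=\sup_{j<\omega}|S_j^\pi(a)|.
\]
We say that $\pi$ \emph{lists $x$ before $x'$} if
$\pi^{-1}(x)<\pi^{-1}(x')$.

\begin{definition}
A permutation $\pi$ \emph{disrupts} $a\in\CC$ if $S_j^\pi(a)$ does not tend
to the sum of $a$. A family $\Pi\subseteq\Sym$ is \emph{rearranging} if each
$a\in\CC$ is disrupted by a member of $\Pi$. The least size of such a family
is $\rr$.
\end{definition}

As usual, $\nonM$ is the least size of a nonmeager set. It has the same
value in all nonempty perfect Polish spaces, and we use $\Sym$ and
$2^\omega$. The upper bound on $\rr$ rests on an observation of Agnew
\cite{Agnew}.

\begin{lemma}[{\cite[Theorem~8]{BBBHHL}}]\label{lem:upper}
$\rr\leq\nonM$.
\end{lemma}

\begin{proof}
The positive terms of any $a\in\CC$ have infinite sum, so each of the open
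sets $\{\pi:M_\pi(a)>k\}$, $k<\omega$, is dense in $\Sym$. A nonmeager family
meets their intersection, and is therefore rearranging.
\end{proof}

A \emph{pattern} is a function from a nonempty finite interval of $\omega$
to $2$. A \emph{chain} is a finite or infinite sequence of patterns in which
each domain ends before the next one begins. The next lemma is the usual
description of meager sets; see \cite[Theorem~5.2]{Blass}.

\begin{lemma}\label{lem:meager}
For every meager $E\subseteq2^\omega$ there is a chain $(p_k)_{k<\omega}$
such that no element of $E$ extends infinitely many $p_k$.
\end{lemma}

\begin{proof}
Cover $E$ by nowhere dense sets $E_0\subseteq E_1\subseteq\cdots$. At stage
$k$, take a pattern $p$ whose domain begins at some $\ell$ beyond the earlier
domains. For each of the finitely many $z:\ell\to2$ in turn, lengthen $p$ so
that no element of $E_k$ extends $z\cup p$. No element of $E_k$ extends the
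resulting pattern $p_k$.
\end{proof}

For each $\pi\in\Sym$, fix $0=s_0<s_1<\cdots$ growing so fast that $\pi$
lists all numbers below $s_n$ before any number $\geq s_{n+1}$. Let $\cP_\pi$
be the partition of $\omega$ into the intervals $[s_n,s_{n+1})$. The last
fact is the padding argument by which $\bb\leq\rr$ is proved in
\cite{BBBHHL}.

\begin{lemma}\label{lem:long}
Let $\Pi$ be rearranging, and let $f\in\omega^\omega$ be increasing with
$f(s)>s$ for all $s$. For some $\pi\in\Pi$, infinitely many
$[s,t)\in\cP_\pi$ satisfy $t\geq f(s)$.
\end{lemma}

\begin{proof}
Let $x_0=0$ and $x_{k+1}=f(f(x_k))$. Take $\pi\in\Pi$ disrupting the series
that has $(-1)^k/(k+1)$ at $x_k$ and zeros elsewhere. Suppose that its
endpoints satisfy $s_{n+1}<f(s_n)$ for all large $n$. If $k$ is large and
$s_{n-1}\leq x_k<s_n$, then
\[
 s_{n+1}<f(s_n)\leq f(f(s_{n-1}))\leq x_{k+1},
\]
so $\pi$ lists $x_k$ before $x_{k+1}$. Thus all but finitely many nonzero
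terms keep their order, and the sum is unchanged, a contradiction.
\end{proof}

\section{A counting estimate}\label{sec:finite}

The following is a variant of \cite[Lemma~3.1]{Rodrigues}, with the same
vectors and a shorter proof.

\begin{lemma}\label{lem:count}
Let $W$ be a finite set, and let $K\subseteq\omega$ have size $L=2^{|W|}$.
There are series $u_w$, $w\in W$, supported on $K$, each with sum $0$ and
absolute sum $1$, such that for all $\sigma\in\Sym$ and all integers
$q\geq1$,
\[
 \bigl|\{w\in W:M_\sigma(u_w)>2/q\}\bigr|\leq q^3.
\]
\end{lemma}

\begin{proof}
Identify $K$ with $\{-1,1\}^W$ and put $u_w(z)=z(w)/L$ for $z\in K$. The
absolute sum is $1$. Flipping the coordinate $w$ shows that $u_w$ has sum $0$
and is orthogonal to every other $u_{w'}$. So the vectors $\sqrt L\,u_w$ are
orthonormal, and for each $P\subseteq K$ Bessel's inequality gives
\[
 \sum_{w\in W}\langle u_w,1_P\rangle^2\leq\frac{|P|}{L}\leq1.
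\]
Hence $|\langle u_w,1_P\rangle|>1/q$ for at most $q^2$ indices $w$.

For $i<q$, let $P_i$ consist of the first $\lceil iL/q\rceil$ elements of $K$
listed by $\sigma$. With at most $q^3$ exceptions, $w$ satisfies
$|\langle u_w,1_{P_i}\rangle|\leq1/q$ for all $i<q$. Every set
$\sigma[j]\cap K$ is obtained from some $P_i$ by adding at most $L/q$ points,
each of which changes the sum by $\pm1/L$. So $M_\sigma(u_w)\leq2/q$ for all
nonexceptional $w$.
\end{proof}

\section{A map into the Cantor space}\label{sec:construction}

Let $J$ be a finite interval. A chain is \emph{in $J$} if all its domains are
subsets of $J$. A function $y:J\to2$ \emph{meets} a chain if it extends at
least one of its patterns.

The next proof is the moving-knife procedure of Dubins and Spanier
\cite{DS}. Giving each candidate as many pieces as there are candidates is
also a device in the proof of Bartoszy\'nski's theorem, and a similar
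selection occurs in the proof of
$\operatorname{add}(\mathcal N)\leq\operatorname{add}(\mathcal M)$; see
\cite[Sections~2.3 and~2.4]{BJ}.

\begin{lemma}\label{lem:greedy}
Given at most $r$ chains in $J$, each of length $r$, some $y:J\to2$ meets
them all.
\end{lemma}

\begin{proof}
Enumerate the chains as $w_1,w_2,\ldots$, taking for $w_i$ a remaining chain
whose $i$th pattern ends first. Call that pattern $d_i$. It ends no later
than the $i$th pattern of $w_{i+1}$, hence before $d_{i+1}$ begins. So the
$d_i$ have disjoint domains, and some $y$ extends them all.
\end{proof}

\begin{lemma}\label{lem:map}
There is a map $F:\Sym\times\Sym\to2^\omega$ such that $F[\Pi\times\Pi]$ is
nonmeager for every rearranging family $\Pi$ containing the identity.
\end{lemma}

\begin{proof}
For each nonempty finite interval $J=[s,t)$, let $W_J$ be the finite,
possibly empty, set of chains in $J$ of length $8^s$. Choose pairwise
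disjoint sets $K_J\subseteq\omega$ of sizes $2^{|W_J|}$, and let $u_w^J$,
$w\in W_J$, be the series on $K_J$ given by Lemma~\ref{lem:count}. For
$\sigma\in\Sym$, put
\[
 H_\sigma^J=\{w\in W_J:M_\sigma(u_w^J)>2^{1-s}\}.
\]
Taking $q=2^s$ gives $|H_\sigma^J|\leq8^s$. By Lemma~\ref{lem:greedy}, we may
fix $y_\sigma^J:J\to2$ meeting every chain in $H_\sigma^J$. Define
\[
 F(\pi,\sigma)=\bigcup_{J\in\cP_\pi}y_\sigma^J.
\]

Let $\Pi$ be as in the statement and let $E\subseteq2^\omega$ be meager. We
find $\pi,\sigma\in\Pi$ with $F(\pi,\sigma)\notin E$. Take
$(p_k)_{k<\omega}$ from Lemma~\ref{lem:meager}, and an increasing $f$ such
that each $[s,f(s))$ contains the domains of at least $8^s$ of the $p_k$. By
Lemma~\ref{lem:long}, there are $\pi\in\Pi$ and an infinite
$\cJ\subseteq\cP_\pi$ such that, for each $J\in\cJ$, some chain $w_J\in W_J$
consists entirely of patterns $p_k$.

\begin{claim}
For some $\sigma\in\Pi$, we have $w_J\in H_\sigma^J$ for infinitely many
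$J\in\cJ$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $v_J=u_{w_J}^J$ and let $a=\sum_{J\in\cJ}v_J$. The summands have
disjoint supports and absolute sum $1$, so $a$ is well defined and is not
absolutely convergent.

Suppose that the claim fails, and let $\sigma\in\Pi$. Then
$M_\sigma(v_J)\leq2^{1-\min J}$ for all but finitely many $J\in\cJ$. These
intervals are disjoint, so $\sum_{J\in\cJ}M_\sigma(v_J)<\infty$. In the
identity
\[
 S_j^\sigma(a)=\sum_{J\in\cJ}S_j^\sigma(v_J),
\]
the term indexed by $J$ is at most $M_\sigma(v_J)$ in absolute value, and
vanishes as soon as $K_J\subseteq\sigma[j]$. By dominated convergence,
$S_j^\sigma(a)\to0$. This holds for all $\sigma\in\Pi$, including the
identity. So $a\in\CC$ and no member of $\Pi$ disrupts $a$, a contradiction.
\end{proof}

For this $\sigma$, the function $y_\sigma^J$ meets $w_J$ for infinitely many
of the disjoint intervals $J\in\cJ$. Thus $F(\pi,\sigma)$ extends infinitely
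many $p_k$, and lies outside $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add the identity to a rearranging family of size $\rr$. Lemma~\ref{lem:map}
gives $\nonM\leq(\rr+1)^2$. Hence $\rr$ is infinite and $\nonM\leq\rr$.
Lemma~\ref{lem:upper} gives the other inequality.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

If every choice in the construction of $F$ is the least one available in a
fixed enumeration, then $F$ is Borel. We close by noting that a Borel map of
one permutation could not do the same job. This plays no part in the proof
above. It uses Zapletal's theorem \cite{Zapletal} that some forcing adds no
Cohen real, but adds an $e\in\omega^\omega$ agreeing infinitely often with
every ground-model element of $\omega^\omega$. The corresponding obstruction
for slaloms is pointed out in \cite[Section~2]{BBT}.

\begin{proposition}
No Borel map $G:\Sym\to2^\omega$ sends every rearranging family to a
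nonmeager set.
\end{proposition}

\begin{proof}
Suppose that $G$ does. For each meager Borel set $E$, the family $G^{-1}[E]$
is not rearranging, so there is $a\in\CC$ such that $G(\pi)\notin E$ whenever
$\pi$ disrupts $a$. This property of $a$ and $E$ is
$\boldsymbol{\Pi}^1_1$ and persists in forcing extensions. Thus $G$ turns any
permutation disrupting all ground-model members of $\CC$ into a Cohen real.
It suffices to find such a permutation in Zapletal's extension.

Using ground-model enumerations, regard $e(n)$ as a finite set
$A_n\subseteq\omega$ containing $n$. Order $\omega$ lexicographically by
membership in $A_0,A_1,\ldots$, with members before nonmembers and ties
broken by the usual order. All predecessors of $n$ lie in
$A_0\cup\dots\cup A_n$, so some permutation $\pi$ lists $\omega$ in this
order. Each $A_n$ is a disjoint union of at most $2^n$ intervals of the
order. Given a ground-model $a\in\CC$, choose in the ground model finite sets
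$B_n\ni n$ with $\sum_{x\in B_n}a(x)>n2^n$. For infinitely many $n$ we have
$A_n=B_n$, and then two of the sums $S_j^\pi(a)$ differ by more than $n$. So
$\pi$ disrupts $a$.
\end{proof}

\end{document}
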